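\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.0in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\TV}{TV}

\title[Kakutani's theorem for semimartingales]{Kakutani's Theorem for Semimartingales and the Limits of Skorokhod Embedding in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
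\keywords{Skorokhod embedding problem, Polar set, Capacity, Wiener sausage, Semimartingale, Diffusion}

\begin{document}

\begin{abstract}
Let $X$ be a semimartingale in $\R^n$, $n\ge2$, and let $K$ be polar for Brownian motion. We prove that almost every translate of $K$ is polar for $X$. No ellipticity, continuity or Markov property is assumed. The result follows from the inequality $\E|M[0,\infty)+K|\le C_n(1+\E|M_\infty|^2)\Capa(K)$, which we establish for all square integrable martingales $M$. We then determine how much can be Skorokhod embedded in a single process. A translation invariant family of laws can be embedded in one semimartingale if and only if none of its members charges a set of zero capacity. All laws with $\mu(B(x,r))=O(h(r))$ can be embedded in one continuous strong Markov process if and only if $\liminf_{r\to0}r^{2-n}h(r)=0$.
\end{abstract}

\maketitle

\section{Introduction}

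Given a process $X$ and a law $\mu$, the embedding problem of Skorokhod \cite{Sk} asks for a stopping time $\tau$ with $X_\tau\sim\mu$. On the real line one process is enough for all targets, since Brownian motion can be stopped at an almost surely finite time with any prescribed law. Many solutions are described in the survey \cite{Ob}, and their optimality properties are explained in \cite{BCH}.

In dimension $n\ge2$ the situation is different. By Kakutani's theorem \cite{Ka}, Brownian motion misses every set of zero capacity, so no law that charges such a set can be embedded in it (see \cite{Fa} for the Brownian theory). To get around this obstacle, Bayraktar and Zhang \cite{BZ} proposed to change the process. They showed that $\mu$ can be embedded in a Walsh Brownian motion exactly when the spinning measure dominates the angular marginal of $\mu$. Thus every law on $\R^n$ is reached, but by a process that is chosen after the law. This leaves a basic question: is there a process in $\R^n$, chosen once and for all, that does essentially better than Brownian motion? Some restriction is needed, since a Peano curve visits every point. We answer the question for semimartingales and for diffusions. Walsh Brownian motion belongs to both classes.

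Our main result, Theorem~\ref{thm:sausage}, is an inequality for arbitrary martingales. Write $|\cdot|$ for Lebesgue measure and $\Capa$ for the capacity of the Sobolev space $H^1(\R^n)$, whose null sets are the polar sets of Brownian motion. For every square integrable martingale $M$ in $\R^n$ starting at $0$ and every Borel set $K$,
\begin{equation}\label{eq:star}
\E\,\big|M[0,\infty)+K\big|\le C_n\big(1+\E|M_\infty|^2\big)\Capa(K). \tag{$\star$}
\end{equation}
For Brownian motion stopped at time $1$ the two sides are comparable, by the classical relation between capacity and the Wiener sausage (see \cite{Sp}). So, up to a dimensional constant, the Wiener sausage is the largest martingale sausage for every $K$. As a consequence (Theorem~\ref{thm:kakutani}), \emph{if $K$ is polar for Brownian motion, then almost every translate of $K$ is polar for any given semimartingale.} When $n=2$ and $K$ is a point, this extends L\'evy's theorem \cite{Le} that the Brownian path has zero area.

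For L\'evy processes, this conclusion follows from the comparison theorems for capacities of Orey \cite{Or}, Kanda \cite{Kan} and Hawkes \cite{Ha}. For uniformly elliptic symmetric diffusions one can compare Dirichlet forms \cite{FOT}. Neither method is available for a general martingale, and we know of no earlier result in this generality. The words ``almost every'' cannot be removed. A Walsh Brownian motion visits every point of a ray that is an atom of its spinning measure, and by the example of Gilbarg and Serrin \cite{GS} even a uniformly elliptic martingale can hit a prescribed point.

We then return to the embedding problem. Theorem~\ref{thm:semi} shows that a translation invariant family of laws can be embedded in one semimartingale if and only if none of its members charges a set of zero capacity. For a gauge function $h$, let $\mathcal P_h$ be the family of laws with $\mu(B(x,r))=O(h(r))$ uniformly in $x$. All of $\mathcal P_h$ can be embedded in one semimartingale if and only if
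\begin{equation}\label{eq:dini}
\int_0^1\frac{h(r)}{r^{n-2}}\,\frac{dr}{r}<\infty. \tag{$*$}
\end{equation}
Diffusions need not be semimartingales, and it turns out that they can do slightly more. By Theorem~\ref{thm:diff}, all of $\mathcal P_h$ can be embedded in one diffusion if and only if
\begin{equation}\label{eq:small}
\liminf_{r\to0}\frac{h(r)}{r^{n-2}}=0. \tag{$**$}
\end{equation}
In particular no diffusion in $\R^n$ embeds every law. Every diffusion misses a compact set of dimension at least $n-2$, and there is a Feller diffusion that visits each point outside a set of dimension $n-2$ with probability one.

The proof of \eqref{eq:star} is a bootstrap on the best constant $\Lambda$. If $\Lambda$ were large, the quadratic variation of a certain stochastic integral, indexed by $x\in\R^n$, would be spread thinly over a large set of $x$. It\^o's formula and a weak type estimate for singular integrals rule this out. The argument gives nothing where the martingale moves only along directions in which $K$ looks like a cylinder. We handle those places by induction on the number of degenerate directions.

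Section 2 contains the deterministic potential theory that we need. In Section 3 we prove \eqref{eq:star}. Sections 4 and 5 treat embedding in semimartingales and in diffusions, respectively.

\section{Capacity and potentials}

Throughout the paper $n\ge2$, filtrations satisfy the usual conditions, and $C$ denotes a constant that depends only on $n$ and may change from line to line. The total mass of a measure $\mu$ is $\|\mu\|$, the side of a cube $Q$ is $\ell_Q$, and the mean of $f$ over $Q$ is $f_Q$. We write $\varphi^*$ for the Hardy--Littlewood maximal function of $\varphi$.

Let $P_s=e^{s\Delta}$, with kernel $p_s(z)=(4\pi s)^{-n/2}e^{-|z|^2/4s}$, and let $G=(1-\Delta)^{-1}=\int_0^\infty e^{-s}P_s\,ds$. If $\rho$ is a finite measure and $\ell_Q\le1$, then
\begin{equation}\label{eq:harnack}
(G\rho)_Q\le C\inf_Q G\rho .
\end{equation}
Indeed $G\rho\ge e^{-s}P_sG\rho$, and for $s=\ell_Q^2$ we have $p_s(y-z)\ge(C|Q|)^{-1}$ when $y,z\in Q$.

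\begin{definition}
Put $\|u\|_{H^1}^2=\|u\|_2^2+\|\nabla u\|_2^2$. For a Borel set $K\subset\R^n$, define
$$c(K)=\inf\{\|u\|_{H^1}^2:\ u\ge1\text{ a.e.\ on }K\},\qquad \Capa(K)=\inf\{c(U):\ U\supset K\text{ open}\}.$$
\end{definition}

Note that $|K|\le c(K)$. The set function $\Capa$ is the usual capacity (see \cite{AH,FOT}). The auxiliary quantity $c(K)$ is convenient because it ignores Lebesgue null sets.

\subsection{A decomposition into cubes}

\begin{lemma}\label{lem:cubes}
Suppose $0<c(K)<\infty$ and $0<\delta<1$. There are families $\mathcal R$ and $\cQ$ of dyadic cubes of side at most $1$, which together cover $K$ up to a null set, and numbers $m_Q>0$, $Q\in\cQ$, with the following properties. The cubes of $\cQ$ are disjoint, and if we put $\mu_{\cQ'}=\sum_{Q\in\cQ'}m_Q|Q|^{-1}1_Q\,dx$ for $\cQ'\subset\cQ$, then
\begin{enumerate}[(i)]
\item $\sum_{R\in\mathcal R}\ell_R^{n-2}\le C\delta^{-1}c(K)$ and $\sum_{Q\in\cQ}m_Q\le c(K)$;
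\item $c(\ell_Q^{-1}(K\cap Q))\le C\ell_Q^{2-n}m_Q$ for $Q\in\cQ$;
\item $G\mu_\cQ\le C$, and $sP_s\mu_\cQ\le C\delta$ for $0<s\le1$;
\item $\|\mu_{\cQ'}\|^2\le Cc(K)\int G\mu_{\cQ'}\,d\mu_{\cQ'}$ for every finite $\cQ'\subset\cQ$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u$ be the minimizer in the definition of $c(K)$. By truncation, $0\le u\le1$ and $u=1$ a.e.\ on $K$. We first show that
\begin{equation}\label{eq:gradpot}
G(|\nabla u|^2)\le\tfrac12\quad\text{a.e.}
\end{equation}
Let $0\le\psi\in C_c^\infty$ and $\varphi=G\psi$. The function $(1-u)\varphi$ vanishes a.e.\ on $K$, so it is orthogonal to $u$ in $H^1$. With $q=u-u^2/2$ we have $u(1-u)\le q\le\frac12$ and $\nabla q=(1-u)\nabla u$. Therefore
$$\int|\nabla u|^2\varphi=\int u(1-u)\varphi+\int\nabla q\cdot\nabla\varphi\le\langle q,\varphi\rangle_{H^1}=\int q\psi\le\frac12\int\psi,$$
which is \eqref{eq:gradpot}.

Put $\theta=2^{-n-1}$. Among the dyadic cubes with $\ell_Q\le1$ and $u_Q>\theta$, let $\mathcal D$ be the family of maximal ones. They are disjoint and cover almost all of $K$. At most $\theta^{-2}c(K)$ of them have side $1$, and the others satisfy $u_Q\le\frac12$ by maximality. Call a dyadic cube $R$ heavy if $\ell_R\le1$ and $\int_R|\nabla u|^2>\delta\ell_R^{n-2}$. Let $\mathcal R$ consist of the maximal heavy cubes and the unit cubes of $\mathcal D$. Let $\cQ$ consist of those $Q\in\mathcal D$ with $\ell_Q<1$ and $|K\cap Q|>0$ that are not contained in a heavy cube. Put $m_Q=\int_Q|\nabla u|^2$, which is positive because $u$ is not constant on $Q$. Then (i) holds.

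For $Q\in\cQ$ we have $2(u-u_Q)\ge1$ a.e.\ on $K\cap Q$. By the Poincar\'e inequality and the extension theorem for a cube, this function extends from $Q$ to some $w\in H^1(\R^n)$ with $\ell_Q^{-2}\|w\|_2^2+\|\nabla w\|_2^2\le Cm_Q$. Rescaling gives (ii).

By \eqref{eq:harnack} with $\rho=\delta_x$ we have $G\mu_\cQ(x)\le CG(|\nabla u|^2)(x)$. So $G\mu_\cQ\le C$ almost everywhere, and hence everywhere by lower semicontinuity. Next, $\mu_\cQ(R)\le\delta\ell_R^{n-2}$ for every dyadic cube with $\ell_R\le1$. If $R\subset Q\in\cQ$, this holds because $Q$ is not heavy and $\mu_\cQ$ is uniform on $Q$. Otherwise $R$ contains all the cubes of $\cQ$ that it meets, and if there is any such cube then $R$ is not heavy. Tiling $\R^n$ by dyadic cubes of side comparable to $\sqrt s$, we obtain $P_s\mu_\cQ\le C\delta s^{(n-2)/2}s^{-n/2}$. This proves (iii).

Finally, $\theta\|\mu_{\cQ'}\|\le\int u\,d\mu_{\cQ'}=\langle u,G\mu_{\cQ'}\rangle_{H^1}$ and $\|G\mu_{\cQ'}\|_{H^1}^2=\int G\mu_{\cQ'}\,d\mu_{\cQ'}$. So (iv) follows from the Cauchy--Schwarz inequality.
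\end{proof}

\subsection{A matrix valued potential}

Let $\mu=\mu_{\cQ'}$, where $\cQ'$ is a nonempty finite subfamily of $\cQ$. This measure has a bounded density with compact support, and it satisfies the bounds (iii). Define positive semidefinite matrices
$$\Gamma_s=s\,\frac{\nabla P_s\mu\,(\nabla P_s\mu)^{\mathsf T}}{P_s\mu},\qquad H=\int_0^1P_s\Gamma_s\,ds .$$
The number $e\cdot H(y)e$ measures, summed over all scales, how far $\mu$ is from being invariant in the direction $e$ near $y$.

\begin{lemma}\label{lem:H}
\begin{enumerate}[(i)]
\item For every measurable $\varphi\ge0$ we have $\int_0^1P_s(\varphi\tr\Gamma_s)\,ds\le C\varphi^*$. In particular $\tr H\le C$.
\item If $0\le\mu'\le\mu$, $v=G\mu'$ and $e$ is a unit vector, then
$$\|v\|_2^2\le C\delta\|\mu\|,\qquad\|\nabla v\|_2^2\le C\|\mu\|,\qquad\|\partial_ev\|_2^2\le C\int e\cdot He\,d\mu'+C\delta\|\mu\| .$$
\end{enumerate}
\end{lemma}

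\begin{proof}
(i) Since $s|\nabla p_s|^2/p_s\le Cp_{2s}$, the Cauchy--Schwarz inequality gives $\tr\Gamma_s\le CP_{2s}\mu$. From $|z-y|^2+|z-y'|^2\ge\frac12|y-y'|^2$ we get
$$p_s(z-y)\,p_{2s}(z-y')\le Cp_{2s}(z-y)\,p_{4s}(y-y').$$
Hence $P_s(\varphi\tr\Gamma_s)\le CP_{2s}\varphi\,P_{4s}\mu\le C\varphi^*P_{4s}\mu$. It remains to note that $\int_0^1P_{4s}\mu\,ds\le CG\mu\le C$.

(ii) The second bound follows from $\|v\|_{H^1}^2=\int G\mu'\,d\mu'$. For the others, write $f=P_s\mu$, $f'=P_s\mu'$ and $g=f'/f\in[0,1]$. Since $(1+|\xi|^2)^{-2}\le C\int_0^1se^{-2s|\xi|^2}ds$, Plancherel's theorem gives
$$\|v\|_2^2\le C\int_0^1s\|f'\|_2^2\,ds,\qquad\|\partial_ev\|_2^2\le C\int_0^1s\|\partial_ef'\|_2^2\,ds .$$
The first bound now follows from $sf'\le C\delta$. Next, $\partial_ef'=g\,\partial_ef+f\,\partial_eg$, so
$$s|\partial_ef'|^2\le2f'\,e\cdot\Gamma_se+C\delta f|\nabla g|^2 .$$
The integral of the first term over $(0,1)\times\R^n$ is $2\int e\cdot He\,d\mu'$. For the second term, a direct calculation shows $(\partial_s-\Delta)(g^2f)=-2f|\nabla g|^2$. Integrating, we find $2\int_0^1\!\int f|\nabla g|^2\,dx\,ds\le\sup_s\int g^2f\,dx\le\|\mu\|$.
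\end{proof}

\section{A generalization of Kakutani's theorem}

Let $\cM$ be the class of continuous $\R^n$-valued martingales $(M_t)_{0\le t\le1}$, on any filtered probability space, such that $M_0=0$ and the matrix bracket has the form $\langle M\rangle_t=\int_0^ta_r\,dr$ with $\tr a_r\le1$. For an interval $I$, write $\langle M\rangle_I=\int_Ia_r\,dr$, and let $\osc_IM$ be the diameter of $M(I)$. Any continuous martingale with $M_0=0$ and $\tr\langle M\rangle_\infty\le1$ becomes an element of $\cM$ when it is run with the clock $\tr\langle M\rangle$, and this does not change the closure of its range.

\subsection{An estimate for the quadratic variation}

Let $\mu$, $\Gamma_s$ and $H$ be as in Section 2.2, and let $M\in\cM$. Define
$$W(x)=\int_0^1\!\!\int_0^1\big[P_s\mu\,\tr(a_t\Gamma_s)\big](x-M_t)\,ds\,dt .$$
By Lemma~\ref{lem:H}(i), $\int W\,dx=\int_0^1\!\int\tr(a_tH)\,d\mu\,dt\le C\|\mu\|$. The next lemma says that little of this integral can come from small values of $W$.

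\begin{lemma}\label{lem:noise}
We have $\E\int W^{3/4}\,dx\le C\|\mu\|$.
\end{lemma}

\begin{proof}
Let $\mathcal H=L^2((0,1),s\,ds)$. Since $\mu$ has a bounded density, $\sqrt s\,|\nabla P_s\mu|$ is bounded. So for each $x$,
$$J_t(x)=\Big(\int_0^t\nabla P_s\mu(x-M_r)\cdot dM_r\Big)_{0<s<1}$$
is a continuous square integrable martingale with values in $\mathcal H$. Its scalar quadratic variation at time $1$ is $W(x)$. Hence
\begin{equation}\label{eq:L2}
\E\int\|J_1(x)\|_{\mathcal H}^2\,dx\le C\|\mu\| .
\end{equation}

Identify $\mu$ with its density, and put $Z^{ik}(x)=\int_0^1a^{ik}_t\mu(x-M_t)\,dt$. Then $\|Z^{ik}\|_1\le\|\mu\|$. By It\^o's formula, the value of $J_1(x)$ at $s$ is
$$P_s\mu(x)-P_s\mu(x-M_1)+\frac12\sum_{i,k}\partial_i\partial_kP_sZ^{ik}(x).$$
We have $\|p_\cdot(z)\|_{\mathcal H}\le C|z|^{1-n}e^{-|z|^2/8}$, so the $\mathcal H$-norms of the first two terms have $dx$-integrals at most $C\|\mu\|$. For the last term we use the weak type $(1,1)$ inequality for the Littlewood--Paley square function (\cite{BCP}, see also \cite[Chapter II, \S5]{St}):
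$$\Big|\Big\{x:\ \int_0^\infty s\,|\partial_i\partial_kP_sZ(x)|^2\,ds>\lambda^2\Big\}\Big|\le C\lambda^{-1}\|Z\|_1 .$$
Together with \eqref{eq:L2}, this gives
$$\E\,\big|\{x:\|J_1(x)\|_{\mathcal H}>\lambda\}\big|\le C\|\mu\|\min(\lambda^{-1},\lambda^{-2}),\qquad\lambda>0 .$$
It follows that $\E\int\|J_1(x)\|_{\mathcal H}^{3/2}dx\le C\|\mu\|$. By the Burkholder--Davis--Gundy inequality in Hilbert space \cite{MR} and Doob's inequality, $\E W(x)^{3/4}\le C\E\|J_1(x)\|_{\mathcal H}^{3/2}$ for each $x$.
\end{proof}

\subsection{Induction on the degenerate directions}

Fix an integer $N\ge1$. For a set $K$ of finite measure and a closed interval $I\subset[0,1]$, define
$$V(M,K;I)=\sup_{t_1,\dots,t_N\in I}\Big|\bigcup_{i=1}^N(K+M_{t_i})\Big|,\qquad V(M,K)=V(M,K;[0,1]).$$
The volume is a continuous function of $(t_1,\dots,t_N)$. The functional $V$ is subadditive in $K$ and in $I$, and $V\le N|K|$. Let $\Lambda$ be the smallest constant such that
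$$\E V(M,K)\le\Lambda\,c(K)\qquad\text{for all }M\in\cM\text{ and all }K\text{ with }c(K)<\infty .$$
Then $0<\Lambda\le N$. The only purpose of $N$ is to make $\Lambda$ finite, and our aim is a bound that does not depend on $N$.

Write $\Pi_F$ for the orthogonal projection onto a subspace $F$. For $0\le j\le n$ and $\eta>0$, define $\Lambda_j(\eta)$ in the same way as $\Lambda$, but allow only those $M\in\cM$ for which some deterministic subspace $F$ of dimension $j$ satisfies
\begin{equation}\label{eq:deg}
\tr(\Pi_F\langle M\rangle_1)\le\eta\quad\text{a.s.}
\end{equation}
Thus $\Lambda_0(\eta)=\Lambda$. We put $\Lambda_{n+1}(\eta)=0$.

\begin{prop}\label{prop:step}
There is a constant $C_*$, depending only on $n$, with the following property. For all $\epsilon,\eta'\in(0,1)$ there exist $\eta\in(0,1)$ and $B<\infty$, depending only on $n,\epsilon,\eta'$, such that
$$\Lambda_j(\eta)\le\epsilon\Lambda+C_*\Lambda_{j+1}(\eta')+B,\qquad0\le j\le n .$$
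\end{prop}

\begin{proof}
We will choose $\delta\in(0,1)$ at the end, depending only on $n$ and $\epsilon$. Put
$$\gamma=\frac{\delta\eta'}{2C_1},\qquad\eta=\delta^2\gamma,$$
where $C_1\ge1$ is the dimensional constant in \eqref{eq:linalg} below. Let $M\in\cM$ satisfy \eqref{eq:deg} with $\dim F=j$, let $0<c(K)<\infty$, and apply Lemma~\ref{lem:cubes}.

\smallskip
\emph{Step 1: the cubes of $\mathcal R$.} For $R\in\mathcal R$, divide $[0,1]$ into $\ell_R^{-2}$ intervals $I$ of length $\ell_R^2$. By the Burkholder--Davis--Gundy inequality, $\E V(M,R;I)\le\E(\ell_R+2\osc_IM)^n\le C\ell_R^n$. So the cubes of $\mathcal R$ contribute at most $C\sum_R\ell_R^{n-2}\le C\delta^{-1}c(K)$ to $\E V(M,K)$.

It remains to treat the cubes of $\cQ$. Since $V(M,K')\le N|K'|$, it is enough to give a bound that is uniform over finite subfamilies. So we assume from now on that $\cQ$ is finite and nonempty, and we form $H$ and $W$ from $\mu=\mu_\cQ$. Recall that $\|\mu\|\le c(K)$.

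\smallskip
\emph{Step 2: cells.} A \emph{cell} is a pair $(I,Q)$, where $Q\in\cQ$ and $I$ is one of the $\ell_Q^{-2}$ consecutive closed intervals of length $\ell_Q^2$ that make up $[0,1]$. Put
$$V_{I,Q}=V(M,K\cap Q;I),\qquad b_{I,Q}=\Lambda|I|m_Q,$$
so that $\sum_{I,Q} b_{I,Q}\le\Lambda c(K)$. We claim that
\begin{equation}\label{eq:cell}
\E V_{I,Q}\le Cb_{I,Q},\qquad\E V_{I,Q}^2\le Cb_{I,Q}^2 .
\end{equation}
Write $I=[t_-,t_+]$ and $\ell=\ell_Q$, and let $t\in I$. Conditionally on any event of $\cF_t$ of positive probability, the process $r\mapsto\ell^{-1}(M_{(t+\ell^2r)\wedge t_+}-M_t)$ belongs to $\cM$. By Lemma~\ref{lem:cubes}(ii),
\begin{equation}\label{eq:cond}
\E\big[V(M,K\cap Q;[t,t_+])\,\big|\,\cF_t\big]\le\ell^n\Lambda\,c(\ell^{-1}(K\cap Q))\le Cb_{I,Q}.
\end{equation}
Taking $t=t_-$ gives the first bound, and in particular $|K\cap Q|\le Cb_{I,Q}$. The process $A_t=V(M,K\cap Q;[t_-,t])-|K\cap Q|$ is bounded, adapted, continuous and increasing, and it starts from $0$. By subadditivity and \eqref{eq:cond}, $\E[A_{t_+}-A_t\mid\cF_t]\le Cb_{I,Q}$. Hence
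$$\E A_{t_+}^2=2\,\E\int_I(A_{t_+}-A_t)\,dA_t\le Cb_{I,Q}\,\E A_{t_+}\le Cb_{I,Q}^2,$$
and the second bound follows.

\smallskip
\emph{Step 3: flat cubes.} Call $Q\in\cQ$ \emph{flat} if $e\cdot H_Qe\le\delta$ for all unit vectors $e\in F^\perp$. When $j=n$, every cube is flat. Let $\mu'$ be the restriction of $\mu$ to the flat cubes, and put $v=G\mu'$ and $\lambda=\delta^{1/3}$. By Lemma~\ref{lem:H}(ii) and the fact that $\eta\le\delta$,
$$\|v\|_2^2+\|\Pi_{F^\perp}\nabla v\|_2^2+\eta\|\Pi_F\nabla v\|_2^2\le C\delta\,c(K).$$
Consider the linear map $L=2^{-1/2}\Pi_{F^\perp}+(2\eta)^{-1/2}\Pi_F$. The last inequality gives $\|v\circ L^{-1}\|_{H^1}^2\le C\delta\,c(K)\det L$, and \eqref{eq:deg} gives $\tr\langle LM\rangle_1\le1$. With $K_1=K\cap\{v\ge\lambda\}$ we therefore have
$$\E V(M,K_1)=\frac{\E V(LM,LK_1)}{\det L}\le\frac{\Lambda\,c(LK_1)}{\det L}\le C\Lambda\lambda^{-2}\delta\,c(K).$$

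This accounts for the flat cubes on which $v\ge\lambda$. Let $\mu''$ be the restriction of $\mu$ to the flat cubes with $\inf_Qv<\lambda$. By \eqref{eq:harnack}, $\int G\mu''\,d\mu''\le\int v\,d\mu''\le C\lambda\|\mu''\|$. Lemma~\ref{lem:cubes}(iv) then gives $\|\mu''\|\le C\lambda c(K)$. By \eqref{eq:cell} these cubes contribute at most $C\Lambda\|\mu''\|$. Altogether, the flat cubes contribute at most $C\delta^{1/3}\Lambda c(K)$.

\smallskip
\emph{Step 4: a new direction.} Suppose $Q$ is not flat, and choose a unit vector $e\in F^\perp$ with $e\cdot H_Qe>\delta$. Put $f=(e\cdot H_Qe)^{-1/2}H_Qe$ and $f'=\Pi_{F^\perp}f$. By the Cauchy--Schwarz inequality $ff^{\mathsf T}\le H_Q$, so $|f|^2\le\tr H_Q\le C$. Also $|f'|^2\ge(f\cdot e)^2>\delta$. For every positive semidefinite matrix $D$,
$$f'\cdot Df'\le2f\cdot Df+2\,\Pi_Ff\cdot D\,\Pi_Ff\le2\tr(DH_Q)+C\tr(\Pi_FD).$$
Hence the deterministic subspace $F_Q=F\oplus\R f'$, of dimension $j+1$, satisfies
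\begin{equation}\label{eq:linalg}
\tr(\Pi_{F_Q}D)\le C_1\delta^{-1}\big(\tr(DH_Q)+\tr(\Pi_FD)\big).
\end{equation}

For each outcome, we assign to every cell with a non-flat cube the first of the following types that applies:
\begin{enumerate}[(a)]
\item $V_{I,Q}>b_{I,Q}/\delta$ or $\osc_IM>\ell_Q/\delta$;
\item $\tr(\Pi_{F_Q}\langle M\rangle_I)\le\eta'|I|$;
\item $\tr(\Pi_F\langle M\rangle_I)>\gamma|I|$;
\item none of the above.
\end{enumerate}

A given cell has type (a) with probability at most $C\delta$, by \eqref{eq:cell} and Doob's inequality. By the Cauchy--Schwarz inequality and \eqref{eq:cell}, the expected sum of $V_{I,Q}$ over the cells of type (a) is at most $C\delta^{1/2}\Lambda c(K)$.

For type (b), stop $M$ at the first time $t\in I$ after which $\tr(\Pi_{F_Q}\langle M\rangle_{[t_-,t]})$ exceeds $\eta'|I|$. On the event that the cell has type (b), this does not change $M$ on $I$. Rescaled as in Step 2, the stopped martingale is admissible for $\Lambda_{j+1}(\eta')$. So the expectation of $V_{I,Q}$ on this event is at most $C\Lambda_{j+1}(\eta')|I|m_Q$. The total is at most $C\Lambda_{j+1}(\eta')c(K)$.

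For a given $Q$, the intervals of type (c) have total length at most $\eta/\gamma=\delta^2$, by \eqref{eq:deg}. These cells satisfy $V_{I,Q}\le b_{I,Q}/\delta$, so their total is at most $\delta\Lambda c(K)$.

\smallskip
\emph{Step 5: cells of type (d).} By \eqref{eq:linalg} and the choice of $\gamma$, such a cell satisfies
\begin{equation}\label{eq:typed}
\tr(\langle M\rangle_IH_Q)\ge\gamma|I|,\qquad V_{I,Q}\le b_{I,Q}/\delta,\qquad\osc_IM\le\ell_Q/\delta .
\end{equation}
This step is pathwise. Fix an outcome and times $t_1,\dots,t_N$. Let $S$ be the union, over the cells of type (d), of the sets $\bigcup_{t_i\in I}\big((K\cap Q)+M_{t_i}\big)$. Split $S$ into disjoint measurable pieces $S_{I,Q}$, each contained in the corresponding set. Then $|S_{I,Q}|\le V_{I,Q}$, so
$$g_{I,Q}=\delta|S_{I,Q}|/b_{I,Q}\in[0,1].$$
Let $g_t(y)=g_{I,Q}$ if $t$ is interior to $I$ and $y\in Q$ for a cell of type (d), and let $g_t(y)=0$ otherwise. Define
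$$\widetilde W(x)=\int_0^1\!\!\int_0^1\big[P_s(g_t\mu)\,\tr(a_t\Gamma_s)\big](x-M_t)\,ds\,dt ,$$
so that $0\le\widetilde W\le W$. By \eqref{eq:typed},
\begin{equation}\label{eq:mass}
\int\widetilde W\,dx=\sum g_{I,Q}\,m_Q\tr(\langle M\rangle_IH_Q)\ge\gamma\delta\Lambda^{-1}|S| .
\end{equation}

Next we bound $\|\widetilde W\|_2$. Let $\varphi\ge0$ with $\|\varphi\|_2\le1$. Since $\tr(a_t\Gamma_s)\le\tr\Gamma_s$, Lemma~\ref{lem:H}(i) applied to $\varphi(\cdot+M_t)$ gives
$$\int\varphi\widetilde W\,dx\le C\int_0^1\!\!\int g_t(y)\,\varphi^*(y+M_t)\,\mu(dy)\,dt=C\sum g_{I,Q}\,m_Q\int_I(\varphi^*)_{Q+M_t}\,dt .$$
If $t\in I$ and $x\in S_{I,Q}$, then $Q+M_t$ lies in the ball of radius $C\ell_Q/\delta$ about $x$, by \eqref{eq:typed}. So $(\varphi^*)_{Q+M_t}\le C\delta^{-n}\varphi^{**}(x)$. Since $g_{I,Q}m_Q|I|=\delta\Lambda^{-1}|S_{I,Q}|$, we get
$$\int\varphi\widetilde W\,dx\le C\delta^{1-n}\Lambda^{-1}\int_S\varphi^{**}\,dx .$$
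The maximal operator is bounded on $L^2$, and therefore
\begin{equation}\label{eq:spread}
\|\widetilde W\|_2\le C\delta^{1-n}\Lambda^{-1}|S|^{1/2}.
\end{equation}

By H\"older's inequality, $\int\widetilde W\le(\int W^{3/4})^{4/5}(\int\widetilde W^2)^{1/5}$. Inserting \eqref{eq:mass} and \eqref{eq:spread}, we obtain
$$|S|\le B_1\Lambda^{3/4}\int W^{3/4}\,dx,$$
where $B_1$ depends only on $n,\delta,\gamma$. The right-hand side does not depend on $t_1,\dots,t_N$. By Lemma~\ref{lem:noise}, its expectation is at most $CB_1\Lambda^{3/4}c(K)$.

\smallskip
\emph{Step 6: conclusion.} Adding up all the contributions, we find
$$\Lambda_j(\eta)\le C\delta^{-1}+C\delta^{1/3}\Lambda+C\Lambda_{j+1}(\eta')+CB_1\Lambda^{3/4}.$$
Choose $\delta$ so that the second term is at most $\epsilon\Lambda/2$. By Young's inequality, the last term is at most $\epsilon\Lambda/2$ plus a constant that depends only on $n,\epsilon,\eta'$.
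\end{proof}

\subsection{The sausage inequality}

We write $\TV(A)$ for the total variation of $A$ on $[0,\infty)$.

\begin{thm}\label{thm:sausage}
Let $X=X_0+M+A$ take values in $\R^n$, where $M$ is a c\`adl\`ag martingale bounded in $L^2$, $A$ is a c\`adl\`ag adapted process of integrable variation, and $M_0=A_0=0$. Then for every Borel set $K$,
$$\E\,\big|X[0,\infty)+K\big|\le C\big(1+\E|M_\infty|^2+\E\TV(A)\big)\Capa(K),$$
where $C$ depends only on $n$.
\end{thm}

\begin{proof}
Choose $\epsilon$ with $\epsilon\sum_{j=0}^nC_*^j\le\frac12$. Start from $\eta_{n+1}=\frac12$, and let $\eta_j$ be given by Proposition~\ref{prop:step} with $\eta'=\eta_{j+1}$. Combining the $n+1$ inequalities, we get $\Lambda=\Lambda_0(\eta_0)\le\frac12\Lambda+C$. Since $\Lambda$ is finite, $\Lambda\le C$, uniformly in $N$.

The set $\{(\omega,x):x\in X[0,\infty)+K\}$ is measurable for the completed product measure, by the projection theorem. By the definition of $\Capa$, we may assume that $K$ is open and $c(K)<\infty$. Then the sausage is the union of the sets $K+X_t$ over dyadic rational $t$. Letting $N\to\infty$, we obtain $\E|M[0,1]+K|\le Cc(K)$ for $M\in\cM$. We extend this in three stages.

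First let $X=M$ be continuous, and put $T_k=\inf\{t:\tr\langle M\rangle_t\ge k\}$. Conditionally on $T_k<\infty$, the piece of $M$ between $T_k$ and $T_{k+1}$ is, up to a translation and a time change, an element of $\cM$. Since $\sum_{k\ge0}\PP[T_k<\infty]\le1+\E|M_\infty|^2$, the theorem holds in this case.

Next let $(Y_i)_{0\le i\le m}$ be a square integrable discrete martingale with $Y_0=0$. We can realize its law by sampling each $Y_i$ from its conditional law given the earlier values, using the $i$-th unit increment of a Brownian motion as the source of randomness. Then $\E[Y_m\mid\cF_t]$, in the Brownian filtration, is a continuous martingale that equals $Y_i$ at time $i$. Therefore
\begin{equation}\label{eq:discrete}
\E\Big|\bigcup_{i\le m}(K+Y_i)\Big|\le C\big(1+\E|Y_m|^2\big)c(K).
\end{equation}

In the general case fix $0=t_0<\dots<t_m$, and put $v_i=A_{t_i}-A_{t_{i-1}}$. Using independent uniform variables, let $\zeta_i=v_i$ with probability $1/(1+|v_i|)$. Otherwise let $\zeta_i=-v_i/|v_i|$, and call $i$ a failure. Conditionally, $\zeta_i$ has mean zero and second moment $|v_i|$. So $Y_i=M_{t_i}+\zeta_1+\dots+\zeta_i$ is a martingale with $\E|Y_m|^2\le\E|M_\infty|^2+\E\TV(A)$, and the expected number of failures is at most $\E\TV(A)$.

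Let $\rho_0=0$, and let $\rho_k$ be the $k$-th failure, or $\infty$ if there is none. For $\rho_k\le i<\rho_{k+1}$ the difference $X_{t_i}-Y_i$ is constant, so on this stretch the sausages of $X$ and $Y$ have the same volume. Apply \eqref{eq:discrete} to $Y_{(\rho_k+i)\wedge\rho_{k+1}\wedge m}-Y_{\rho_k}$, conditionally on $\rho_k\le m$, and sum over $k$. This gives
$$\E\Big|\bigcup_{i\le m}(K+X_{t_i})\Big|\le C\Big(\sum_{k\ge0}\PP[\rho_k\le m]+\E|Y_m|^2\Big)c(K).$$
The theorem follows by monotone convergence.
\end{proof}

\begin{thm}\label{thm:kakutani}
Let $X$ be any semimartingale in $\R^n$, and let $K$ be a Borel set with $\Capa(K)=0$. Then $|X[0,\infty)+K|=0$ almost surely, and for almost every $x\in\R^n$,
$$\PP[X_t\in K+x\text{ for some }t\ge0]=0 .$$
In particular, the range of a planar semimartingale has zero area.
\end{thm}

\begin{proof}
By \cite[Chapter IV, Theorem 13]{Pr} there are stopping times $T_k\uparrow\infty$ such that $X-X_0$, stopped strictly before $T_k$, is the sum of a martingale bounded in $L^2$ and a process of square integrable variation. Theorem~\ref{thm:sausage} gives the first claim. The second follows from the first, applied to $-K$, and Fubini's theorem. Finally, a point in the plane has zero capacity.
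\end{proof}

\begin{remark}
Let $u\in H^1(\R^n)$ be Borel and quasi-continuous. Maz'ya's capacitary inequality states that $\int_0^\infty\lambda\Capa(|u|>\lambda)\,d\lambda\le C\|u\|_{H^1}^2$ (see \cite[Chapter 7]{AH}). Applying Theorem~\ref{thm:sausage} to $-X$ and the level sets of $|u|$, we obtain the maximal inequality
$$\E\int\sup_{t\ge0}|u(x+X_t)|^2\,dx\le C\big(1+\E|M_\infty|^2+\E\TV(A)\big)\|u\|_{H^1}^2 .$$
\end{remark}

\begin{remark}
Let $Y$ be any martingale on $\mathbb Z^2$ with $\E|Y_m-Y_0|^2\le m$, where $m\ge2$. Apply \eqref{eq:discrete} to $m^{-1/2}(Y-Y_0)$ and a disc of radius $\frac13m^{-1/2}$, whose capacity is of order $1/\log m$. This gives $\E\,\#\{Y_0,\dots,Y_m\}\le Cm/\log m$, which is the order for simple random walk. For one such martingale, the balanced excited random walk, sublinearity of the range was proved in \cite{AHR}; see \cite{Qi} for later work on that walk.
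\end{remark}

\section{Embedding in semimartingales}

We call a law $\mu$ a \emph{stopping distribution} of $X$ if $X_\tau\sim\mu$ for some almost surely finite stopping time $\tau$, where an independent uniform variable may be added to $\cF_0$. Our negative results use only the fact that a stopping distribution cannot charge a set that $X$ almost surely never visits.

For the positive result we follow \cite{BZ} and use the criterion of Rost \cite[Theorem 4]{Ro}.

\begin{lemma}\label{lem:rost}
A law $\mu$ is a stopping distribution of a Feller process on $\R^n$ started at $0$ if and only if
$$\lim_{\alpha\to0}\ \sup\Big\{\int g\,d\mu-g(0):\ g\text{ is $\alpha$-excessive},\ g\le1\Big\}=0 .$$
\end{lemma}

Let $Y$ be the Ornstein--Uhlenbeck process $dY_t=-Y_t\,dt+\sqrt2\,dB_t$ with $Y_0=0$. Part (ii) of the next theorem is a standard type of result for recurrent processes (compare \cite{Fa}). We include it to show that part (i) is sharp.

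\begin{thm}\label{thm:semi}
Let $\mu$ be a law on $\R^n$.
\begin{enumerate}[(i)]
\item If $\mu$ charges a set of zero capacity and $X$ is any semimartingale, then almost no translate of $\mu$ is a stopping distribution of $X$.
\item If $\mu$ charges no set of zero capacity, then it is a stopping distribution of $Y$.
\end{enumerate}
As a result, a translation invariant family of laws can be embedded in a single semimartingale if and only if none of its members charges a set of zero capacity.
\end{thm}

\begin{proof}
Part (i) follows from Theorem~\ref{thm:kakutani}. For (ii), let $(T_t)$ be the semigroup of $Y$, let $\pi$ be the standard Gaussian law, and let $\cE(g,g)=\int|\nabla g|^2\,d\pi$. The norm of the domain $D(\cE)$ is locally equivalent to the $H^1$ norm, so $\cE$ has the same sets of zero capacity as $\Capa$.

Suppose $g\le1$ is $\alpha$-excessive. Since $\pi$ is invariant and $T_tg\le e^{\alpha t}g$,
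$$\int(g-T_tg)\,g\,d\pi=\int(T_tg-g)(1-g)\,d\pi\le e^{\alpha t}-1 .$$
Dividing by $t$ and letting $t\to0$, we see that $g\in D(\cE)$ and $\cE(g,g)\le\alpha$. The continuous functions $T_tg$ converge to $g$ pointwise and in $D(\cE)$, so $g$ is quasi-continuous \cite[Theorem 2.1.4]{FOT}.

Now take $\alpha_k\to0$ and $\alpha_k$-excessive functions $g_k\le1$. By the Gaussian Poincar\'e inequality, $g_k-\pi(g_k)\to0$ in $D(\cE)$. By the same theorem of \cite{FOT}, every subsequence has a further subsequence that converges quasi-everywhere, hence $\mu$-almost everywhere. Thus $\mu(g_k)-\pi(g_k)\to0$. On the other hand $g_k(0)\ge e^{-\alpha_kt}\,\E g_k(Y_t)$ for every $t$, and the law of $Y_t$ tends to $\pi$ in total variation. Hence $\limsup_k(\mu(g_k)-g_k(0))\le0$, and Lemma~\ref{lem:rost} applies.
\end{proof}

\begin{definition}
A gauge is a nondecreasing function $h:(0,1]\to(0,\infty)$ such that $r^{-n}h(r)$ is nonincreasing. We denote by $\mathcal P_h$ the family of laws $\mu$ on $\R^n$ with $\sup_{x,\,r\le1}\mu(B(x,r))/h(r)<\infty$.
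\end{definition}

For $h\equiv1$, the family $\mathcal P_h$ consists of all laws.

\begin{cor}\label{cor:gauge}
There is a semimartingale of which every $\mu\in\mathcal P_h$ is a stopping distribution if and only if \eqref{eq:dini} holds.
\end{cor}

\begin{proof}
In view of Theorem~\ref{thm:semi}, this is the classical comparison of capacity and Hausdorff measure \cite[Chapter 5]{AH}, which we recall. For a law $\mu$, the quantities $1+G\mu(y)$ and $1+\int_0^1\mu(B(y,r))r^{1-n}dr$ are comparable. If \eqref{eq:dini} holds, every $\mu\in\mathcal P_h$ has a bounded potential, and so it charges no set of zero capacity.

Suppose \eqref{eq:dini} fails. Let $N_k$ be the largest power of $2^n$ that does not exceed $h(1)/h(2^{-k})$, so that $N_{k+1}/N_k\in\{1,2^n\}$. Starting from the unit cube, keep at each stage either one child or all the children of each retained dyadic cube, so that $N_k$ cubes of side $2^{-k}$ remain. For the natural law $\mu$ on the limit set, $\mu(B(y,r))$ is comparable to $h(r)$ at every point $y$ of the support. Hence $\mu\in\mathcal P_h$, and $\mu$ is carried by the set $\{G\mu=\infty\}$, which has zero capacity.
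\end{proof}

\section{Embedding in diffusions}

\begin{definition}
A diffusion is a continuous adapted process $(X_t)_{t\ge0}$ in $\R^n$ with the time-homogeneous strong Markov property. That is, there are probability kernels $\mathsf P_t(x,dy)$, jointly Borel in $(t,x)$, such that $\E[\varphi(X_{T+t})\mid\cF_T]=\mathsf P_t\varphi(X_T)$ for all $t\ge0$, bounded Borel functions $\varphi$ and bounded stopping times $T$.
\end{definition}

The initial law is arbitrary, and no symmetry or Feller property is required.

\subsection{Every diffusion misses a set of codimension two}

The idea is to map the diffusion to a planar semimartingale by means of its resolvent.

\begin{lemma}\label{lem:resolvent}
Let $X$ be a diffusion, $\varphi\in C_b(\R^n;\R^2)$, and $T,\epsilon>0$. There are $\psi\in C_b(\R^n;\R^2)$ with $\|\psi-\varphi\|_\infty\le\epsilon$ and a planar semimartingale $Z$ such that
$$\PP[\psi(X_t)=Z_t\text{ for all }t\le T]>1-2\epsilon .$$
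\end{lemma}

\begin{proof}
For $\lambda>0$ put $f=\int_0^\infty\lambda e^{-\lambda t}\mathsf P_t\varphi\,dt$, a bounded Borel function. The process
$$e^{-\lambda t}f(X_t)+\int_0^t\lambda e^{-\lambda s}\varphi(X_s)\,ds$$
is predictable. At every bounded stopping time it equals the conditional expectation of $\int_0^\infty\lambda e^{-\lambda s}\varphi(X_s)\,ds$. By the section theorem it is indistinguishable from a c\`adl\`ag martingale, and a predictable c\`adl\`ag martingale is continuous. So $Z=f(X)$ is a continuous semimartingale.

For $t\le T$ we have $|f(X_t)-\varphi(X_t)|\le\E[\Delta_\lambda\mid\cF_t]$, where
$$\Delta_\lambda=\sup_{t\le T}\int_0^\infty\lambda e^{-\lambda s}|\varphi(X_{t+s})-\varphi(X_t)|\,ds .$$
As $\lambda\to\infty$, $\Delta_\lambda\to0$ boundedly. By Doob's inequality we can fix $\lambda$ so that $\sup_{t\le T}|f(X_t)-\varphi(X_t)|\le\epsilon$ with probability greater than $1-\epsilon$.

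The function $f$ need not be continuous. We repair this by an argument of the kind used to prove tightness of capacities \cite{LR}. In $C([0,T];\R^{n+2})$, the paths that stay in the graph of $f$ form a co-analytic set. This set is therefore universally measurable, and it carries the law of $(X,f(X))$. Choose a compact subset of it with probability greater than $1-\epsilon$. The union of the ranges of these paths is a compact subset of the graph of $f$. Its projection $D\subset\R^n$ is compact, and $f|_D$ is continuous because its graph is compact.

The set $D'=\{x\in D:|f(x)-\varphi(x)|\le\epsilon\}$ is compact, and it contains $X[0,T]$ with probability greater than $1-2\epsilon$. By Tietze's theorem, $(f-\varphi)|_{D'}$ has a continuous extension to $\R^n$ with values in the closed disc of radius $\epsilon$. Let $\psi$ be the sum of $\varphi$ and this extension.
\end{proof}

\begin{prop}\label{prop:miss}
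For every diffusion $X$ there is a nonempty compact set $\Sigma\subset[-1,1]^n$ that $X$ almost surely never visits, and whose projection on the last $n-2$ coordinates is all of $[-1,1]^{n-2}$.
\end{prop}

\begin{proof}
For $k\ge1$ let $\mathcal G_k$ be the set of $\varphi\in C_b(\R^n;\R^2)$ with $\PP[0\in\varphi(X[0,k])]<1/k$. It is open, because
$$\PP[0\in\psi(X[0,k])]\le\PP\Big[\min_{t\le k}|\varphi(X_t)|\le\|\psi-\varphi\|_\infty\Big],$$
and the right-hand side tends to $\PP[0\in\varphi(X[0,k])]$ as $\psi\to\varphi$.

It is also dense. Given $\varphi$ and $\epsilon<1/(2k)$, take $\psi$ and $Z$ from Lemma~\ref{lem:resolvent} with $T=k$. By Theorem~\ref{thm:kakutani} there is $y\in\R^2$ with $|y|<\epsilon$ that $Z$ almost surely never visits. Then $\psi-y\in\mathcal G_k$ and $\|\psi-y-\varphi\|_\infty\le2\epsilon$.

By Baire's theorem there is $\varphi\in\bigcap_k\mathcal G_k$ with $|\varphi(x)-(x_1,x_2)|<1$ on $[-1,1]^n$. The set $\Sigma=\varphi^{-1}(0)\cap[-1,1]^n$ is almost surely never visited. For $i=1,2$, the component $\varphi_i$ is negative on the face $x_i=-1$ and positive on the face $x_i=1$. By the Poincar\'e--Miranda theorem, $\varphi(\cdot,\cdot,z)$ has a zero in $[-1,1]^2$ for every $z\in[-1,1]^{n-2}$.
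\end{proof}

\subsection{Construction}

We now show that Proposition~\ref{prop:miss} is sharp. It is known that points can have positive capacity for a Muckenhoupt weight \cite{FJK}. We arrange this at every point of a thin set of Menger type, and then make that set fat by a homeomorphism.

\begin{prop}\label{prop:construct}
Suppose the gauge $h$ satisfies \eqref{eq:small}. There are a Feller diffusion $X$ on $\R^n$ with atomless transition laws and a Borel set $\mathcal N$, null for the Hausdorff measure with gauge $h$ and for every $\mu\in\mathcal P_h$, such that
$$\PP_x[X_t=y\text{ for some }t>0]=1\qquad\text{for all }x\in\R^n,\ y\notin\mathcal N .$$
\end{prop}

\begin{proof}
\emph{A thin set.} Let $b=16^n$. For $k\ge0$ let $A_k$ be the set of $r\in\R$ for which $\lfloor b^{k+1}r\rfloor$ is congruent to $0$ or $-1$ modulo $b$. For $j\ge1$ put
$$S_j=\{x\in[-j,j)^n:\text{ for each }k\ge j,\text{ at most one coordinate of }x\text{ is outside }A_k\},$$
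and let $S=\bigcup_jS_j$. A half-open $b$-adic cube of side $b^{-k}$, $k\ge j$, has at most $n2^{n-1}b\le b^{3/2}$ children that meet $S_j$. So $S_j$ meets at most $C_jb^{3k/2}$ cubes of side $b^{-k}$, for some constant $C_j$. For all $k\ge j\ge1$, place a mass $2^{-j}C_j^{-1}b^{-13k/8}$ at the center of each of these cubes. The result is a finite measure $\rho$. Define
$$w(x)=\int|x-z|^{1/8-n}\rho(dz),\qquad\mathfrak m=w\,dx .$$
The functions $|x-z|^{1/8-n}$ are $A_1$ weights with a common constant, so $w^*\le Cw$. That is, $w\in A_1\subset A_2$. Moreover,
\begin{equation}\label{eq:volume}
\mathfrak m(B(0,R))\le C\|\rho\|R^{1/8},\qquad\inf_{0<r\le1}r^{-7/4}\,\mathfrak m(B(y,r))>0\quad\text{for }y\in S .
\end{equation}
The second bound holds because, for $k\ge j$, the cube of side $b^{-k}$ containing $y\in S_j$ has $\mathfrak m$-measure at least $b^{-13k/8}b^{-k/8}$ times a positive constant that depends on $j$.

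\smallskip
\emph{A diffusion that visits the points of $S$.} Let $\cE$ be the closure of $\int|\nabla f|^2d\mathfrak m$, $f\in C_c^\infty$, in $L^2(\mathfrak m)$. It is a regular strongly local Dirichlet form. By the first bound in \eqref{eq:volume}, the standard cutoff functions of $B(0,R)$ have energy tending to zero. Hence $\cE$ is recurrent, and so conservative \cite[Section 1.6]{FOT}.

Since $w\in A_2$, the measure $\mathfrak m$ is doubling and satisfies the scale invariant Poincar\'e inequality on balls \cite{FKS}. By Sturm's theorem \cite{Stu} (see also \cite[Section 3]{ST}), $\cE$ has a positive and jointly continuous heat kernel with respect to $\mathfrak m$, bounded by $C\,\mathfrak m(B(x,\sqrt t))^{-1}e^{-|x-y|^2/Ct}$. By doubling, the probability of a displacement larger than $r$ in time $t$ is at most $Ce^{-r^2/Ct}$, uniformly in the starting point. So the kernel defines a Feller process $Y$, whose paths are continuous by Kolmogorov's criterion.

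Let $y\in S$ and $f\in C_c^\infty$, and let $f_k$ be the $\mathfrak m$-mean of $f$ over $B(y,2^{-k})$. By doubling, the Poincar\'e inequality and \eqref{eq:volume},
$$|f_{k+1}-f_k|\le C2^{-k}\,\mathfrak m(B(y,2^{-k}))^{-1/2}\,\cE(f,f)^{1/2}\le C_y2^{-k/8}\,\cE(f,f)^{1/2}.$$
Summing over $k$, we get $f(y)^2\le C'_y\big(\cE(f,f)+\int f^2d\mathfrak m\big)$. Thus $\{y\}$ has positive capacity for $\cE$. An irreducible recurrent symmetric process visits every set of positive capacity almost surely, from quasi-every starting point \cite[Theorems 4.2.1 and 4.7.1]{FOT}. Since the law of $Y_1$ is absolutely continuous with respect to $\mathfrak m$, the process $Y$ visits $y$ almost surely from every starting point.

\smallskip
\emph{Making $S$ fat.} By \eqref{eq:small} we can choose $r_k\in(0,\frac12]$, tending to zero, with
$$b^{2k}r_k^{2-n}h(r_k)\le2^{-k},\qquad k\ge0 .$$
Define a measure on $\R$ as follows. Each interval between consecutive integers has mass $1$. In a $b$-adic interval of length $b^{-k}$, the two outer children each receive the fraction $(1-r_k)/2$ of the mass, and the other children share the fraction $r_k$ equally. This measure has full support and no atoms. So its distribution function $\psi$, normalized by $\psi(0)=0$, is a homeomorphism of $\R$ that fixes the integers. Put
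$$\Psi(x)=(\psi(x_1),\dots,\psi(x_n)),\qquad X=\Psi(Y),\qquad\mathcal N=\Psi(\R^n\setminus S).$$
Then $X$ is a Feller diffusion with atomless transition laws, and it has the required hitting property.

Let $D_{j,k}$ be the set of points of $[-j,j)^n$ with at least two coordinates outside $A_k$. Then $\mathcal N\cap[-j,j)^n\subset\limsup_k\Psi(D_{j,k})$. The set $[-j,j)\setminus A_k$ consists of $2jb^k$ intervals, and $\psi$ maps each of them to an interval of length at most $r_k$. Hence $\Psi(D_{j,k})$ is covered by $C'_jb^{2k}r_k^{2-n}$ balls of radius $r_k$. The sum of $h(r_k)$ over these balls is at most $C'_j2^{-k}$, which is summable in $k$. So $\mathcal N$ is null for the Hausdorff measure with gauge $h$, and for every $\mu\in\mathcal P_h$.
\end{proof}

\begin{thm}\label{thm:diff}
Let $h$ be a gauge. There is a diffusion of which every $\mu\in\mathcal P_h$ is a stopping distribution if and only if $\liminf_{r\to0}r^{2-n}h(r)=0$. In that case the diffusion can be chosen to be Feller, and the stopping times need no randomization.
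\end{thm}

\begin{proof}
Suppose the lower limit is positive, and let $X$ be a diffusion. Take $\Sigma$ from Proposition~\ref{prop:miss}. Map each $z\in[-1,1]^{n-2}$ to the lexicographically smallest point of $\Sigma$ that projects to $z$. This map is Borel. Let $\mu$ be the image of the uniform law under it, which is a Dirac mass if $n=2$. Then $\mu(B(x,r))\le Cr^{n-2}$, so $\mu\in\mathcal P_h$. Since $\mu(\Sigma)=1$, it is not a stopping distribution of $X$.

Suppose the lower limit is zero. Let $X$ be the diffusion of Proposition~\ref{prop:construct}, started anywhere, and let $\mu\in\mathcal P_h$. We use the construction usually credited to Doob (see \cite{Ob}). Since $X_1$ has an atomless law, there is a Borel map $\Phi$ with $\Phi(X_1)\sim\mu$. Put
$$\tau=\inf\{t\ge1:\ X_t=\Phi(X_1)\}.$$
Almost surely $\Phi(X_1)\notin\mathcal N$. By the Markov property at time $1$, $\tau$ is almost surely finite, and $X_\tau\sim\mu$.
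\end{proof}

\begin{remark}
Take $h(r)=r^{n-2}/\log(e/r)$. By Propositions~\ref{prop:miss} and \ref{prop:construct}, the exceptional set $\mathcal N$ has Hausdorff dimension exactly $n-2$. In particular, there is a Feller diffusion in the plane that visits each point outside a set of dimension zero with probability one. This gauge satisfies \eqref{eq:small} but not \eqref{eq:dini}. So, by Corollary~\ref{cor:gauge}, the family $\mathcal P_h$ can be embedded in a single diffusion but not in a single semimartingale.
\end{remark}

\end{document}
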